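\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\End}{End}
\newcommand{\ok}{\overline{k}}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Ci}{\mathbb{C}_\infty}
\newcommand{\hh}{\hat{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\tr}{\mathrm{tr}}

\begin{document}

\title{Small points on Anderson $t$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 11G09, 11G50; Secondary 11J93}

\begin{abstract}
Let $K$ be a finite separable extension of $\Fq(\theta)$. Let $E$ be an $n$-dimensional $t$-module over $K$ with scalar tangent action and invertible leading coefficient, uniformizable at every infinite place. We prove that a point of degree $d$ which generates a Zariski dense submodule of $E$ has canonical height at least $c\,d^{-1-1/n-\eps}$. Thus the Lehmer problem for these modules admits an exponent bounded independently of the dimension and the rank, with no assumption of complex multiplication or supersingular reduction. The exponent tends to $1$ as $n$ grows, whereas Masser's exponent for abelian varieties of dimension $n$ is $2n+1$. The bound follows from a stronger one in terms of the obstruction index.
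\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Motivation}
Let $\hh$ be the N\'eron--Tate height attached to an ample symmetric line bundle on an abelian variety of dimension $g$ over a number field. How small can $\hh(P)$ be when $P$ is a non-torsion point of degree $d$? The Lehmer problem predicts the lower bound $c/d$, and even $c/d^{1/g}$ if the multiples of $P$ are Zariski dense. David and Hindry \cite{DH00} proved this up to logarithms under complex multiplication, after the work of Amoroso and David \cite{AD99} on tori. Recently Mello \cite{Mel26} obtained the exponent $1+o(1)$ for elliptic curves with a supersingular prime. All of these proofs use lifts of Frobenius. In the absence of such lifts one has the following bound.

\begin{theorem}[Masser; see \cite{GR25}]\label{Thm:Masser}
There is a constant $c>0$, depending on the abelian variety, the line bundle and the number field, such that every non-torsion point $P$ of degree $d$ satisfies
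\[
\hh(P)\geq c\,d^{-(2g+1)}(\log 3d)^{-2g}.
\]
\end{theorem}

This exponent gets worse as $g$ grows, although the expected one gets better. A basic question is therefore whether some exponent works in all dimensions, without conditions on endomorphisms or reductions. We give a positive answer to the corresponding question for a class of Anderson $t$-modules which play the role of abelian varieties over function fields.

\subsection{The main result}
Let $k=\Fq(\theta)$, let $\Ci$ be the completion of an algebraic closure of $\Fq((1/\theta))$, and let $\ok$ be an algebraic closure of $k$. Let $K/k$ be a finite extension and $\tau$ the $q$-th power map. We consider $t$-modules $E=(\mathbb{G}_a^n,\phi)$ over $K$ of the form
\begin{equation}\label{Eq:Shape}
\phi_t=\theta I_n+A_1\tau+\cdots+A_m\tau^m,\qquad m\geq1,\quad A_i\in\Mat_n(K),\quad \det A_m\neq0.
\end{equation}
Such a module has dimension $n$ and rank $r=mn$. For $n=1$ it is a Drinfeld module. We call $E$ \emph{uniformizable at every infinite place} if its exponential map $\Ci^n\to E(\Ci)$ is surjective for every $k$-embedding $K\to\Ci$. This always holds for products of Drinfeld modules. Denis \cite{Den92} defined the canonical height
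\[
\hh(x):=\lim_{j\to\infty}q^{-mj}h(\phi_{t^j}(x)),\qquad x\in E(\ok),
\]
where $h$ is the Weil height.

For Drinfeld modules, Denis conjectured that $\hh(x)\geq c/d$ for non-torsion points of degree $d$, and he proved this up to logarithms for separable points of the Carlitz module. Ghioca \cite{Ghi07} obtained polynomial bounds under local conditions on $x$, and Demangos \cite{Dem18} treated modules with many supersingular primes. Bosser and Galateau \cite{BG19} sharpened the case of complex multiplication and gave a polynomial bound for every Drinfeld module, with an exponent depending on the rank. In higher dimension, Saettone \cite{Sae26} proved a polynomial lower bound for the degrees of torsion points. We know of no earlier polynomial lower bound for the height on general modules \eqref{Eq:Shape} with $n\geq2$.

We say that $x\in E(\ok)$ is \emph{non-degenerate} if $\{\phi_a(x)\mid a\in\Fq[t]\}$ is Zariski dense in $\mathbb{G}_a^n$ over $\ok$. Following \cite{AD99}, the \emph{obstruction index} of $x$ is
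\[
\omega(x):=\min\{\deg G\mid 0\neq G\in K[X_1,\dots,X_n],\ G(x)=0\}.
\]

\begin{theorem}\label{Thm:Main}
Let $K/k$ be finite and separable, and let $E$ be a $t$-module of the form \eqref{Eq:Shape} which is uniformizable at every infinite place. For every $\eps>0$ there is $c=c(E,K,\eps)>0$ such that every non-degenerate $x\in E(\ok)$ satisfies
\[
\hh(x)\geq c\,\omega(x)^{-(n+1)-\eps}.
\]
\end{theorem}

The point $x$ may be inseparable over $K$. Recall that $E$ is \emph{simple} if $0$ and $E$ are its only reduced connected algebraic subgroups over $\ok$ stable under all $\phi_a$. Since $\omega(x)\leq n[K(x):K]^{1/n}$, we obtain the following counterpart of Theorem~\ref{Thm:Masser}.

\begin{corollary}\label{Cor:Degree}
Under the same hypotheses there is $c=c(E,K,\eps)>0$ such that every non-degenerate $x\in E(\ok)$ satisfies
\[
\hh(x)\geq c\,[K(x):K]^{-1-\frac1n-\eps}.
\]
If $E$ is simple, this holds for every non-torsion point.
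\end{corollary}

For Drinfeld modules no hypothesis on $K$ is needed. We get a bound for every successive minimum of the height, with exponents that do not involve the rank.

\begin{theorem}\label{Thm:Drinfeld}
Let $E$ be a Drinfeld module of any rank over any finite extension $K/k$. Let $n\geq1$ and $\eps>0$. There is $c>0$ such that, if $[L:K]=d$ and $x_1,\dots,x_n\in E(L)$ are linearly independent over $\End_{\ok}(E)$, then
\[
\max_i\hh(x_i)\geq c\,d^{-1-\frac1n-\eps}
\qquad\text{and}\qquad
\prod_{i=1}^n\hh(x_i)\geq c\,d^{-n-(1+\frac12+\cdots+\frac1n)-\eps}.
\]
\end{theorem}

\begin{remark}
These results do not reach the conjectural exponents. Division points show that the exponent of $\omega(x)$ cannot be smaller than $1$ in absolute value, and $1$ is the value suggested by \cite{AD99}. In particular, for $n=1$ we obtain $2+\eps$ and not Denis's conjecture. The proof of Theorem~\ref{Thm:Main} uses both the uniformizability of $E$ and the separability of $K/k$.
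\end{remark}

\subsection{Strategy and organization}
Suppose that $\hh(x)$ is about $q^{-mN}$ with $N$ large. At most infinite places, $x$ is then within about $q^{-N}$ of a torsion point $\zeta$ defined over a fixed local field. The point $\zeta$ varies with the place. However, its derivative $d\zeta/d\theta$ is always close to one global vector $\psi$, which is obtained by truncating the generating series of the orbit of $x$ and putting $t=\theta$.

The first part of the proof produces $n+1$ independent simultaneous approximations to $\psi$, each almost as good as Dirichlet's principle allows. The generating series satisfies an inhomogeneous Frobenius difference equation. For Drinfeld modules, Chen \cite{Che20} showed that polynomial solutions of this equation detect linear relations among points. Here the equation yields a zero estimate of Shidlovsky type for graded Pad\'e approximants. These approximants are due to Chudnovsky \cite{Chu84} and were developed for $E$-functions by Zudilin \cite{Zud95} and by Fischler and Rivoal \cite{FR23}. They are what removes the rank from the exponent. We make their heights negligible by Frobenius twisting, as in Mahler's method (cf.\ \cite{ABP04}).

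The second part constructs a polynomial of degree not much larger than $\omega(x)$ which vanishes to high order at $x$. We expand it in the coordinates of $E$ \emph{and} in $\theta$, and evaluate its lowest homogeneous part at one of the approximations. The product formula then bounds $\omega(x)$ from below. Differentiation along the base is also the source of the constant $2+\eps$ in Vojta's inequality \cite{Voj91}.

Section~2 collects the local and global preliminaries. Section~3 carries out the two parts and proves Theorem~\ref{Thm:Main}. Section~4 deduces the other statements and gives an example.

\section{Preliminaries}

\subsection{Table of symbols}
\begin{center}
\begin{tabular}{ll}
$\log$ & the logarithm to base $q$, with $\log^+=\max\{0,\log\}$\\
$|\cdot|_w$ & the absolute value at a place $w$, extending the standard one on $k$\\
$\nu_w$ & $[L_w:k_v]/[L:k]$, for a place $w\mid v$ of a finite extension $L/k$\\
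$\chi_w$ & $\log^+|\theta|_w$, which is $1$ if $w\mid\infty$ and $0$ otherwise\\
$|\cdot|_\rho$ & the Gauss norm of a power series for the radius $\rho$\\
$y^{q^i}$ & the entrywise power of a vector $y$ of length $n$\\
$[y]$ & the column of length $r$ with blocks $y,y^q,\dots,y^{q^{m-1}}$\\
$y_j$ & $\phi_{t^j}(y)$, in Sections 2 and 3\\
$f^{(i)}$ & $\sum c_j^{q^i}t^j$, for $f=\sum c_jt^j$ and $i\in\mathbb{Z}$
\end{tabular}
\end{center}
Norms and degrees of vectors and matrices are maxima over the entries. We have $\sum_{w\mid v}\nu_w=1$ and the product formula $\sum_w\nu_w\log|c|_w=0$ for $c\in L^\times$. All our sums over places are unchanged when $L$ is enlarged, so we enlarge it freely. The letter $C$ denotes positive constants which depend only on $E$, $K$ and the choices fixed in \S\ref{Sec:Taylor}. Any further dependence is shown by subscripts.

\subsection{Normalization and Taylor expansions}\label{Sec:Taylor}
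By Lang's theorem there is $u\in\GL_n(K^{\mathrm{sep}})$ with $A_mu^{(m)}=u$. Replace $K$ by a finite separable extension containing the entries of $u$, and $\phi$ by $u^{-1}\phi u$. This preserves canonical heights and our hypotheses, and does not increase obstruction indices. So we assume from now on that $A_m=I_n$.

Fix a separating element $\theta_0$ of $K$. There is a unique $\Fq$-algebra homomorphism
\[
K\to K[[z]],\qquad c\mapsto c^\sharp=c+c'z+\cdots,
\]
with $\theta_0^\sharp=\theta_0+z$. Here $c'=dc/d\theta_0$. We apply $\sharp$ to matrices and polynomials coefficientwise. Put
\[
\Delta:=(\theta'I_n,A_1',\dots,A_{m-1}')\in\Mat_{n\times r}(K).
\]
For the rest of Sections 2 and 3 we assume only that
\begin{equation}\label{Eq:Hyp}
\text{$A_m=I_n$, $\Delta$ has rank $n$, and $E$ is uniformizable at every infinite place.}
\end{equation}
If $K/k$ is separable, the rank condition holds with $\theta_0=\theta$.

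Fix a finite set $S\ni\infty$ of places of $k$ such that the ring $\mathcal{O}$ of elements of $K$ integral outside $S$ contains $\theta_0$ and the entries of the $A_i$, and is \'etale over $\Fq[\theta_0]$. Then $\sharp$ maps $\mathcal{O}$ into $\mathcal{O}[[z]]$. At the remaining places we use the next lemma.

\begin{lemma}\label{Lem:Taylor}
Let $F$ be a finite separable extension of a completion of $K$. Then $\sharp$ extends to a homomorphism $F\to F[[z]]$, and there is $\rho_0\in(0,1]$ such that
\[
|c^\sharp-c|_\rho\leq(\rho/\rho_0)|c|\qquad\text{for all $c\in F$ and $0<\rho\leq\rho_0$.}
\]
\end{lemma}

\begin{proof}
Write $F=\mathbb{F}((\pi))$ with $\mathbb{F}$ finite. As $\theta_0$ is not a $p$-th power in $F$, where $p$ is the characteristic, we have $d\theta_0/d\pi\neq0$. By the inverse function theorem there is a convergent series $u\in zF[[z]]$ with $\theta_0(\pi(1+u))=\theta_0+z$. For a Laurent series $c=c(\pi)$ put $c^\sharp:=c(\pi(1+u))$. By uniqueness this agrees on $K$ with the previous definition. Choose $\rho_0\leq 1$ with $|u|_{\rho_0}<1$. Then $|c^\sharp-c|_\rho\leq|u|_\rho|c|\leq(\rho/\rho_0)|c|$.
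\end{proof}

\subsection{Heights}
The Weil height is $h(y)=\sum_w\nu_w\log^+|y|_w$. Since $A_m=I_n$, the difference $\log^+|\phi_t(y)|_w-q^m\log^+|y|_w$ is bounded, and it vanishes unless $w$ lies above $S$. Hence the limit $\lambda_w(y):=\lim_j q^{-mj}\log^+|y_j|_w$ exists and satisfies
\[
\lambda_w\geq0,\qquad\lambda_w\circ\phi_t=q^m\lambda_w,\qquad\hh=\sum_w\nu_w\lambda_w.
\]
Moreover $\lambda_w(y)-\log^+|y|_w$ is bounded above $S$ and zero elsewhere.

The following count will serve as our Siegel lemma.

\begin{lemma}\label{Lem:Count}
Let $L/k$ be finite and let $\mathcal{I}$ be a $k$-subspace of some $L^M$. Let $\beta_w\geq0$ be real numbers, almost all zero, and put $H=\sum_w\nu_w\beta_w$. Then
\[
\dim_{\Fq}\{y\in\mathcal{I}\mid\log|y|_w\leq\beta_w\text{ for all }w\}\leq(H+1)\dim_k\mathcal{I}.
\]
\end{lemma}

\begin{proof}
For $j\geq0$ let $\mathcal{I}_j$ be the set of $y\in\mathcal{I}$ with $\log|y|_w\leq\beta_w-j\chi_w$ for all $w$. By the product formula $\mathcal{I}_j=0$ for $j>H$. Consider a non-trivial $\Fq[\theta]$-linear relation among elements of $\mathcal{I}_j$. Dividing by the highest power of $\theta$ which occurs, we see that a non-trivial $\Fq$-linear combination of these elements lies in $\mathcal{I}_{j+1}$. Therefore $\dim_{\Fq}\mathcal{I}_j/\mathcal{I}_{j+1}\leq\dim_k\mathcal{I}$, and we sum over $0\leq j\leq H$.
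\end{proof}

\subsection{Division points at the infinite places}
The entries of $[X]$ form a $K[t]$-basis of the $t$-motive of $E$. On this basis $\tau$ acts by the block matrix
\[
\Phi:=\begin{pmatrix}
0&I_n&&\\
\vdots&&\ddots&\\
0&&&I_n\\
(t-\theta)I_n&-A_1&\cdots&-A_{m-1}
\end{pmatrix}\in\Mat_r(K[t]),
\]
which is $(t-\theta)I_n$ if $m=1$. Fix a $k$-embedding $K\to\Ci$, and let $\mathbb{T}\subset\Ci[[t]]$ be the ring of series whose coefficients tend to zero. By Anderson's theorem \cite[Thm.~4]{And86}, the exponential of $E$ is surjective if and only if there is $\Upsilon\in\GL_r(\mathbb{T})$ with $\Upsilon^{(1)}=\Phi\Upsilon$. We need two consequences. For the first, compare \cite[Lem.~5.2]{Sae26}.

\begin{lemma}\label{Lem:Division}
\begin{enumerate}
\item All points of $E(\Ci)$ killed by a power of $t$ are defined over one finite separable extension $F$ of the closure of $K$.
\item For every $R>0$ there is $C_R$ with the following property. Each $y\in E(\Ci)$ with $|y|\leq R$ admits points $y_0=y,y_{-1},y_{-2},\dots$ such that $\phi_t(y_{-i-1})=y_{-i}$ and $|y_{-i}|\leq C_Rq^{-i}$ for all $i\geq 0$.
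\end{enumerate}
\end{lemma}

\begin{proof}
Let $\mathcal{B}$ be a small ball around $0$ on which $|\phi_t(y)-\theta y|\leq|y|$. On $\mathcal{B}$ we have $|\phi_t(y)|=q|y|$. By successive approximation, each $y\in\mathcal{B}$ has a unique preimage in $\mathcal{B}$, and it is defined over every complete field containing $K(y)$.

Suppose that $\mathbf{h}\in\mathbb{T}^r$ satisfies
\begin{equation}\label{Eq:Division}
\mathbf{h}^{(1)}=\Phi\mathbf{h}+(0,\dots,0,y)^\tr.
\end{equation}
Comparing coefficients gives $\mathbf{h}=\sum_{i\geq0}[h_i]t^i$ with $\phi_t(h_0)=y$, $\phi_t(h_{i+1})=h_i$ and $h_i\to0$.

(1) The columns of $\Upsilon$ give $r$ such sequences for $y=0$. Their initial terms are $\Fq$-linearly independent because $\Upsilon|_{t=0}$ is invertible. As $\phi_{t^j}$ is \'etale of degree $q^{rj}$, the first $j$ terms of these sequences form a basis of its kernel. All but finitely many terms lie in $\mathcal{B}$, so finitely many of them generate a field $F$ as required.

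(2) For $\mathbf{h}=\Upsilon\mathbf{u}$, equation \eqref{Eq:Division} becomes $\mathbf{u}^{(1)}-\mathbf{u}=(\Upsilon^{(1)})^{-1}(0,\dots,0,y)^\tr$. Every equation $u^q-u=c$ has a root in $\Ci$ with $|u|\leq|c|$. Solving coefficientwise, we obtain a solution for which $|h_i|$ is bounded by a null sequence depending only on $R$. Hence $h_i\in\mathcal{B}$ beyond an index depending only on $R$, and from there on $|h_{i+1}|=|h_i|/q$. Take $y_{-i-1}=h_i$.
\end{proof}

\section{The main theorem}

Throughout this section $x\in E(\ok)$ is non-degenerate. No constant will depend on $x$.

\subsection{The Frobenius difference equation}
The series $g=\sum_{j\geq0}x_jt^{-j-1}$ satisfies
\[
g^{(m)}+A_{m-1}g^{(m-1)}+\cdots+A_1g^{(1)}-(t-\theta)g=-x.
\]
For $n=1$ this is the equation of \cite[\S3.1]{Che20}. We use it in the first order form
\begin{equation}\label{Eq:Difference}
f^{(1)}=\Phi f+\xi,\qquad f:=\sum_{j\geq0}[x_j]t^{-j-1},\qquad\xi:=(0,\dots,0,-x)^\tr.
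\end{equation}

\begin{lemma}\label{Lem:Difference}
\begin{enumerate}
\item We have $\det\Phi=\pm(t-\theta)^n$, and $(t-\theta)\Phi^{-1}$ is a polynomial matrix of degree at most $1$.
\item The product $\Phi_m:=\Phi^{(m-1)}\cdots\Phi^{(1)}\Phi$ lies in $t\cdot\GL_r(\ok[[1/t]])$.
\item The entries of $f$, together with $1$, are linearly independent over $\ok(t)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is immediate from the shape of $\Phi$. For (2), note that $\Phi_m$ maps a block vector $(h_0,\dots,h_{m-1})^\tr$ to $(h_m,\dots,h_{2m-1})^\tr$, where
\[
h_{m+j}=(t-\theta^{q^j})h_j-\sum_{i=1}^{m-1}A_i^{(j)}h_{i+j}.
\]
By induction on $j$, the matrix $\Phi_m$ has degree $1$, and its coefficient of $t$ is block lower triangular with diagonal blocks $I_n$.

For (3), suppose that $(\sum_i\mathbf{c}_it^i)f\in\ok[t]$ for finitely many rows $\mathbf{c}_i\in\ok^r$. Then $\sum_i\mathbf{c}_i[x_{i+j}]=0$ for all $j\geq0$. So the $\Fq$-linear polynomial $\sum_i\mathbf{c}_i[\phi_{t^i}(X)]$ vanishes at every $\phi_a(x)$, and it is zero because $x$ is non-degenerate. The terms of highest degree in the entries of the $[\phi_{t^i}(X)]$ are the pairwise distinct monomials $X_\alpha^{q^{mi+l}}$ with $1\leq\alpha\leq n$ and $0\leq l<m$. Hence all $\mathbf{c}_i$ vanish.
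\end{proof}

\subsection{Graded Pad\'e approximants}
Let $\Omega$ be an algebraic closure of $\ok((1/t))$. Let $a$ be an $n\times r$ matrix of indeterminates, and let $\mathcal{F}_s$ be the space of forms of degree $s$ in its entries, with coefficients in $\Fq$. For $Q\in\mathcal{F}_s\otimes\Omega$ and a column $v\in\Omega^r$ we set
\[
Q*v:=Q(a)\,av\in\mathcal{F}_{s+1}^{\,n}\otimes\Omega.
\]
For a subspace $V\subset\mathcal{F}_s\otimes\Omega$, let $V^+$ be the span of all $Q*v$ with $Q\in V$. We use the same notation over subfields of $\Omega$. The group $\GL_r(\Omega)$ acts on forms, and on vectors of forms, by $(\gamma Q)(a)=Q(a\gamma)$. Then $\gamma(Q*v)=(\gamma Q)*(\gamma v)$.

\begin{lemma}\label{Lem:Spaces}
For each $s\geq1$ there is a non-zero subspace $U\subset\mathcal{F}_s$ such that, with $W:=U^+$ and $\alpha:=\dim W/\dim U$, the following hold.
\begin{enumerate}
\item $U\otimes\Omega$ and $W\otimes\Omega$ are stable under $\GL_r(\Omega)$.
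\item $\dim V^+\geq\alpha\dim V$ for every subspace $V\subset U\otimes\Omega$, and $\alpha\leq n(s+nr)/(s+1)$.
\item For $a_0\in\Mat_{n\times r}(\ok)$ of rank $n$, evaluation at $a_0$ maps $(U\oplus W)\otimes\ok$ onto $\ok\oplus\ok^n$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\alpha$ be the minimum of $\dim V^+/\dim V$ over the non-zero subspaces of $\mathcal{F}_s\otimes\Omega$. It is at most $n\dim\mathcal{F}_{s+1}/\dim\mathcal{F}_s=n(s+nr)/(s+1)$. We have $(V_1+V_2)^+=V_1^++V_2^+$ and $(V_1\cap V_2)^+\subset V_1^+\cap V_2^+$. So the function $\dim V^+-\alpha\dim V$ is non-negative and submodular, and the subspaces on which it vanishes are closed under sums. The largest of them is stable under $\GL_r(\Omega)$ and under the $q$-th power map on coefficients. It therefore has the form $U\otimes\Omega$. This gives (1) and (2).

The $\GL_r$-orbit of $a_0$ is the dense set of matrices of rank $n$. By (1), some $Q\in U$ has $Q(a_0)\neq0$. The vectors $(Q*v)(a_0)=Q(a_0)a_0v$ then fill $\ok^n$, which proves (3).
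\end{proof}

Fix $s$ and these spaces. Put
\[
J:=\dim U+\dim W,\qquad\mu:=\frac{\dim W}{J}=\frac{\alpha}{1+\alpha},\qquad\mathcal{L}:=(U\oplus W)\otimes\ok[t].
\]
In the rest of this subsection $\deg$ is the degree in $t$. The next statement is our zero estimate.

\begin{proposition}\label{Prop:Zero}
For every integer $N\geq1$, the $\ok[t]$-module $\mathcal{L}$ has a basis of pairs $(Q,P)$ with
\[
\|(Q,P)\|:=\max\{\deg Q,\ N+\deg(P-Q*f)\}\leq\mu N+J^2(s+1).
\]
\end{proposition}

\begin{proof}
The linear map $\iota(Q,P):=(Q,t^N(P-Q*f))$ has determinant $t^{J\mu N}$, and $\|\cdot\|=\deg\circ\,\iota$. Choose a basis $\mathbf{b}_1,\dots,\mathbf{b}_J$ of $\mathcal{L}$ for which the sum of the integers $\beta_i:=\|\mathbf{b}_i\|$ is minimal, numbered so that $\beta_1\leq\cdots\leq\beta_J$. The leading coefficient vectors of the $\iota(\mathbf{b}_i)$ are linearly independent, since a relation among them would allow us to lower some $\beta_i$. Consequently
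\begin{equation}\label{Eq:Reduced}
\Big\|\sum_ic_i\mathbf{b}_i\Big\|=\max_i\{\deg c_i+\beta_i\},\qquad
\deg\big(\iota(\mathbf{b}_1)\wedge\cdots\wedge\iota(\mathbf{b}_j)\big)=\beta_1+\cdots+\beta_j.
\end{equation}
In particular $\beta_1+\cdots+\beta_J=J\mu N$.

A hat will denote extension of scalars to $\ok((1/t))$. Let $\sigma$ act on $\widehat U$ and on $\widehat W$ by $\sigma Q:=\Phi^{-1}Q^{(1)}$, and put
\[
\tilde\sigma(Q,P):=\big(\sigma Q,\ \Phi^{-1}(P^{(1)}-Q^{(1)}*\xi)\big).
\]
These maps are semilinear bijections, and they are defined over $\ok(t)$. By \eqref{Eq:Difference},
\begin{equation}\label{Eq:Equivariance}
\tilde\sigma(Q,P)=(Q_1,P_1)\quad\Longrightarrow\quad P_1-Q_1*f=\sigma(P-Q*f).
\end{equation}
By Lemma~\ref{Lem:Difference}(1), the map $(t-\theta)^{s+1}\tilde\sigma$ preserves $\mathcal{L}$ and increases $\|\cdot\|$ by at most $s+1$.

Let $j$ be the least index such that $j=J$ or $\beta_{j+1}>\beta_j+s+1$. Let $\mathcal{N}$ be the $\ok(t)$-span of $\mathbf{b}_1,\dots,\mathbf{b}_j$. It follows from \eqref{Eq:Reduced} that $\tilde\sigma\mathcal{N}=\mathcal{N}$. Let $U_1\subset U\otimes\ok(t)$ be the first projection of $\mathcal{N}$, and let $W_1:=\{P\mid(0,P)\in\mathcal{N}\}$. Then $\sigma U_1=U_1$, $\sigma W_1=W_1$ and $j=\dim U_1+\dim W_1$.

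\medskip
\textbf{Claim:} $U_1^+\subset W_1$.

Define a linear map $\mathcal{R}:\widehat U_1\to\widehat W/\widehat W_1$ by $\mathcal{R}(Q)=P-Q*f$, where $(Q,P)\in\widehat{\mathcal{N}}$. It commutes with $\sigma$ by \eqref{Eq:Equivariance}. We have $\sigma^mQ=\Phi_m^{-1}Q^{(m)}$. By Lemma~\ref{Lem:Difference}(2), $\sigma^{-m}$ raises degrees by exactly $s$ on $\widehat U$ and by exactly $s+1$ on $\widehat W$. The latter also holds on $\widehat W/\widehat W_1$, where the degree of a class is the infimum of the degrees of its representatives. If $\mathcal{R}(Q)\neq0$, then
\[
\deg\mathcal{R}(\sigma^{-mi}Q)-\deg\sigma^{-mi}Q=\deg\mathcal{R}(Q)-\deg Q+i
\]
is unbounded as $i\to\infty$. This is impossible for a linear map on a finite dimensional space over a complete field. So $\mathcal{R}=0$.

Now let $(Q,P)\in\mathcal{N}$, and let $\Lambda$ be a $\ok(t)$-linear form on $W\otimes\ok(t)$ which vanishes on $W_1$. The linear form $v\mapsto\Lambda(Q*v)$ has coefficients in $\ok(t)$, and its value at $f$ is $\Lambda(P)\in\ok(t)$. By Lemma~\ref{Lem:Difference}(3) it is zero. The claim follows.

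\medskip
The claim and Lemma~\ref{Lem:Spaces}(2) give $\dim W_1\geq\mu j$. The pairs $(0,P)$ in $\mathcal{N}\cap\mathcal{L}$ form a direct summand of rank $\dim W_1$. Extend a basis of this summand to a basis of $\mathcal{N}\cap\mathcal{L}$. The matrix of its image under $\iota$ has a block triangular $j\times j$ minor equal to $t^{N\dim W_1}$ times a non-zero polynomial. Since $\mathbf{b}_1,\dots,\mathbf{b}_j$ is another basis of $\mathcal{N}\cap\mathcal{L}$, we deduce from \eqref{Eq:Reduced} that $\beta_1+\cdots+\beta_j\geq j\mu N$.

Thus $\beta_j\geq\mu N$, and the choice of $j$ gives $\beta_1\geq\mu N-J(s+1)$. As the sum of all the $\beta_i$ is $J\mu N$, we conclude that $\beta_J\leq\mu N+J^2(s+1)$.
\end{proof}

\subsection{Simultaneous approximations}
From now on $N$ is a large integer such that
\begin{equation}\label{Eq:Small}
\hh(x)\leq N^{-1}q^{-mN},\qquad\text{that is,}\qquad\sum_w\nu_w\lambda_w(x_N)\leq\frac1N.
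\end{equation}
Put $b_w:=\lambda_w(x_N)+1$ if $w$ lies above $S$, and $b_w:=\lambda_w(x_N)$ otherwise. Then
\begin{equation}\label{Eq:b}
\sum_w\nu_wb_w\leq C,\qquad\log^+|x_j|_w\leq Cb_w\quad(0\leq j\leq N).
\end{equation}
We set
\[
f_N:=\sum_{j=0}^{N-1}[x_j]t^{-j-1},\qquad\psi:=-\Delta f_N(\theta)\in\ok^n.
\]
For $(Q,P)\in\ok\oplus\ok^n$ define
\[
\|(Q,P)\|_w:=\begin{cases}
\max\{|Q|_w,\ q^N|P-Q\psi|_w\}&\text{if }w\mid\infty,\\
\max\{|Q|_w,\ |P|_w\}&\text{otherwise.}
\end{cases}
\]

\begin{proposition}\label{Prop:Approx}
Let $\eps>0$, and assume \eqref{Eq:Small} with $N\geq C_\eps$. Then there are real numbers $\kappa_w\geq0$, almost all zero, with $\sum_w\nu_w\kappa_w\leq\eps N$, and a basis of $\ok\oplus\ok^n$ whose members satisfy
\begin{equation}\label{Eq:Approx}
\log\|(Q,P)\|_w\leq\frac{n}{n+1}N\chi_w+\kappa_w\qquad\text{for all }w.
\end{equation}
\end{proposition}

\begin{proof}
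By Lemma~\ref{Lem:Spaces}(2) we can fix $s$ with $\mu\leq n/(n+1)+\eps/2$. Let $B:=\lfloor\mu N+J^2(s+1)\rfloor$, and let $e\geq1$ be an integer to be chosen later. Consider the $\ok$-vector space
\[
\mathcal{S}:=\{(Q,P)\in\mathcal{L}\mid\deg Q\leq B,\ \deg(P-Q*f^{(-e)})\leq B-N\}.
\]
It contains the $(-e)$-th twist of the basis given by Proposition~\ref{Prop:Zero}, which is again a basis of $\mathcal{L}$. So evaluation at $t=\theta$ maps $\mathcal{S}$ onto $(U\oplus W)\otimes\ok$.

The space $\mathcal{S}$ does not change when $f$ is replaced by $f_N$, and its members have $\deg P\leq B$. Hence it is the kernel of a matrix with $J(B+1)$ columns, whose entries are $\Fq$-linear combinations of $1$ and the $q^e$-th roots of the entries of $[x_0],\dots,[x_{N-1}]$. By Cramer's rule and \eqref{Eq:b}, $\mathcal{S}$ has a basis in which every coefficient satisfies
\[
\log|\cdot|_w\leq C_sNq^{-e}b_w\qquad\text{for all }w.
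\]
Here $C_s$ does not depend on $e$.

Iterating \eqref{Eq:Difference} gives $f=\Pi f^{(-e)}+\eta$, where
\[
\Pi:=\Phi^{(-1)}\cdots\Phi^{(-e)},\qquad
\eta:=\xi^{(-1)}+\sum_{i=2}^e\Phi^{(-1)}\cdots\Phi^{(1-i)}\xi^{(-i)}.
\]
For each member $(Q,P)$ of our basis of $\mathcal{S}$ put $\tilde Q:=\Pi Q$ and $\tilde P:=\Pi P+\tilde Q*\eta$. Then $(\tilde Q,\tilde P)\in\mathcal{L}$ and $\tilde P-\tilde Q*f=\Pi(P-Q*f^{(-e)})$. Therefore
\[
\deg\tilde Q\leq B+es,\qquad\deg(\tilde P-\tilde Q*f_N)\leq B-N+e(s+1).
\]
Moreover, the coefficients of $\tilde Q$, of $\tilde P$ and of the Laurent polynomial $\tilde P-\tilde Q*f_N$ satisfy $\log|\cdot|_w\leq(C_sNq^{-e}+C_{s,e})b_w$.

The determinant of $\Pi$ is $\pm\prod_{i=1}^e(t-\theta^{1/q^i})^n$, which is non-zero at $t=\theta$. So the values at $t=\theta$ of the pairs $(\tilde Q,\tilde P)$ still span $(U\oplus W)\otimes\ok$. We evaluate them further at $a=-\Delta$. By \eqref{Eq:Hyp} and Lemma~\ref{Lem:Spaces}(3), the resulting vectors span $\ok\oplus\ok^n$. Under this evaluation $\tilde Q*f_N$ becomes $\tilde Q\psi$. Thus, after increasing $C_{s,e}$, they satisfy \eqref{Eq:Approx} with
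\[
\kappa_w:=\tfrac12\eps N\chi_w+(C_sNq^{-e}+C_{s,e})b_w.
\]
By \eqref{Eq:b} we have $\sum_w\nu_w\kappa_w\leq\eps N$ if first $e$ and then $N$ is taken large enough.
\end{proof}

\subsection{The auxiliary polynomial}
We keep the assumption \eqref{Eq:Small}. Let $1\leq\ell\leq N/2$ be an integer and $D:=q^{m\ell}$. Let $\mathcal{P}\subset K[X_1,\dots,X_n]$ be the $\Fq$-span of the products
\[
\prod_{j=0}^{\ell-1}\prod_{i=1}^n\big(\phi_{t^j}(X)_i\big)^{\gamma_{ij}},\qquad0\leq\gamma_{ij}<q^m
\]
(cf.\ \cite{Bak06} for such bases in one variable). Their terms of highest degree are the distinct monomials with all exponents less than $D$. Hence $\dim_{\Fq}\mathcal{P}=D^n$, and the members of $\mathcal{P}$ have degree less than $nD$. Let $Y=(Y_1,\dots,Y_n)^\tr$ be new variables.

\begin{lemma}\label{Lem:Coefficients}
Let $G\in\mathcal{P}$. In the power series $G^\sharp(x+Y)\in\ok[[z,Y]]$, each coefficient of total degree $i$ satisfies
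\[
\log|\cdot|_w\leq C(N+i)b_w+iN\chi_w\qquad\text{for all }w.
\]
\end{lemma}

\begin{proof}
Fix $w$ and put $A_0:=\theta I_n$. By Lemma~\ref{Lem:Taylor} there is $c\in(0,1]$, depending only on the place of $K$ below $w$ and equal to $1$ outside $S$, such that
\[
|A_l^\sharp|_\rho\leq c^{-1},\qquad|A_l^\sharp-A_l|_\rho\leq\rho/c\qquad(0\leq l\leq m,\ 0<\rho\leq c).
\]
Let $H:=\max\{1,|x_0|_w,\dots,|x_N|_w\}$, and give all the variables $z,Y_1,\dots,Y_n$ the radius $\rho:=c^2H^{-q^m}q^{-N\chi_w}$. The series $\mathcal{E}_j:=\phi_{t^j}^\sharp(x+Y)-x_j$ satisfy $\mathcal{E}_0=Y$ and
\[
\mathcal{E}_{j+1}=\sum_{l=0}^mA_l^\sharp\mathcal{E}_j^{q^l}+\sum_{l=0}^m(A_l^\sharp-A_l)x_j^{q^l}.
\]
If $j<N$ and $|\mathcal{E}_j|_\rho\leq c$, then $|\mathcal{E}_{j+1}|_\rho\leq\max\{q^{\chi_w}|\mathcal{E}_j|_\rho,\,cq^{-N\chi_w}\}$. By induction $|\mathcal{E}_j|_\rho\leq cq^{(j-N)\chi_w}\leq1$ for $j\leq N$. Hence $|G^\sharp(x+Y)|_\rho\leq H^{nq^m\ell}$. A coefficient of degree $i$ is at most $\rho^{-i}$ times this bound, and $\log H\leq Cb_w$ by \eqref{Eq:b}.
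\end{proof}

As in \cite{AD99}, the obstruction index bounds the number of vanishing conditions.

\begin{lemma}\label{Lem:Auxiliary}
There is a constant $C_0$ such that, if $D>C_0N^3\omega(x)$, some non-zero $G\in\mathcal{P}$ vanishes at $x$ to order at least $N$.
\end{lemma}

\begin{proof}
Let $\mathcal{I}$ be the image of the polynomials of degree at most $nD$ in $K[X]$ under the map $G\mapsto G(x+Y)\bmod(Y)^N$. Take $G_0\in K[X]$ of degree $\omega(x)$ with $G_0(x)=0$. All multiples of $G_0^N$ map to zero. So $\mathcal{I}$ is spanned over $K$ by the images of the monomials of degree at most $nD$ which are not divisible by the leading monomial of $G_0^N$, for the graded lexicographic order. Hence $\dim_K\mathcal{I}\leq N\omega(x)(nD+1)^{n-1}$.

By Lemma~\ref{Lem:Coefficients} with $z=0$, every vector in the image of $\mathcal{P}$ satisfies $\log|\cdot|_w\leq CN^2b_w$. By Lemma~\ref{Lem:Count} and \eqref{Eq:b}, this image has dimension at most $C_0N^3\omega(x)D^{n-1}$ over $\Fq$. This is less than $\dim_{\Fq}\mathcal{P}=D^n$.
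\end{proof}

Given such a polynomial $G$, let $T\geq N$ be its exact order of vanishing at $x$. Put
\[
\Gamma(z,Y):=G^\sharp(x+Y),
\]
and let $\Gamma_0$ be the non-zero homogeneous part of $\Gamma$ of lowest total degree. Since $\Gamma(0,Y)=G(x+Y)$, the degree $T_0$ of $\Gamma_0$ is at most $T$.

\begin{proposition}\label{Prop:Local}
Assume that $N\geq C$. Let $w\mid\infty$ be a place with $\lambda_w(x_N)\leq1$. Then for all $(Q,P)\in\ok\oplus\ok^n$,
\[
\log|\Gamma_0(Q,P)|_w\leq T\big(\ell-N+C+\log^+\|(Q,P)\|_w\big).
\]
\end{proposition}

\begin{proof}
Choose an embedding into $\Ci$ which induces $w$. Its restriction to $K$ is one of finitely many, so the constants below are uniform. We have $|x_j|\leq C$ for $j\leq N$. Apply Lemma~\ref{Lem:Division}(2) to $y=x_N$ and put $\zeta:=x-y_{-N}$. Then, for a constant $C_1\geq1$,
\begin{equation}\label{Eq:Torsion}
\zeta_N=0,\qquad|x_j-\zeta_j|\leq C_1q^{j-N}\quad(0\leq j\leq N).
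\end{equation}
So $\zeta$ is defined over the field $F$ of Lemma~\ref{Lem:Division}(1). Let $\rho_0$ be the radius which Lemma~\ref{Lem:Taylor} attaches to $F$.

Differentiating $\zeta_{j+1}=\phi_t(\zeta_j)$ gives $\zeta_{j+1}'=\theta\zeta_j'+\Delta[\zeta_j]$. Since $\zeta_N=0$, it follows that $\zeta'=-\sum_{j<N}\theta^{-j-1}\Delta[\zeta_j]$. We compare this with the definition of $\psi$. By \eqref{Eq:Torsion} we have $|[x_j]-[\zeta_j]|\leq Cq^{j-N}$, and so
\begin{equation}\label{Eq:Slope}
|\zeta'-\psi|\leq Cq^{-N}.
\end{equation}

For a small constant $c>0$, the polynomials $\phi_{t^j}(Y)$ with $j<\ell$ have Gauss norm at most $1$ for the radius $cq^{-\ell}$. As $\phi_{t^j}(x+Y)=x_j+\phi_{t^j}(Y)$, we get $\log|G(x+Y)|_{cq^{-\ell}}\leq CN$. Put $\rho_1:=C_1q^{-N}$, which is at most $cq^{-\ell}$ for large $N$. Since $G(x+Y)$ has no terms of degree less than $T$, and $T\geq N$, we obtain
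\begin{equation}\label{Eq:Schwarz}
\log|G(x+Y)|_{\rho_1}\leq T(\ell-N+C).
\end{equation}

Because $|x-\zeta|\leq\rho_1$, the polynomial $G(\zeta+Y)$ has the same Gauss norm. Its coefficients lie in $F$. By Lemma~\ref{Lem:Taylor}, the bound \eqref{Eq:Schwarz} therefore holds for $G^\sharp(\zeta^\sharp+Y)$, with the radius $\rho_0$ for $z$ and $\rho_1$ for $Y$. Translating $Y$ by $x-\zeta$, we see that it also holds for
\[
G^\sharp(\zeta^\sharp+x-\zeta+Y)=\Gamma(z,Y+\zeta^\sharp-\zeta).
\]
The lowest homogeneous part of this series is $\Gamma_0(z,Y+\zeta'z)$. Evaluating it at $z=Q$ and $Y=P-Q\zeta'$ gives
\[
\log|\Gamma_0(Q,P)|\leq T(\ell-N+C)+T_0\log\max\Big\{\frac{|Q|}{\rho_0},\frac{|P-Q\zeta'|}{\rho_1}\Big\}.
\]
By \eqref{Eq:Slope} the maximum is at most $C\|(Q,P)\|_w$. Since $T_0\leq T$, the assertion follows.
\end{proof}

\subsection{The lower bound for the height}
We now combine the two constructions. The argument uses only \eqref{Eq:Hyp}.

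\begin{proof}[Proof of Theorem~\ref{Thm:Main}]
Let $0<\eps<1/(3n+3)$. We first show that there is $N_0$, independent of $x$, such that \eqref{Eq:Small} with $N\geq N_0$ implies
\begin{equation}\label{Eq:Omega}
\log\omega(x)\geq\Big(\frac1{n+1}-3\eps\Big)mN.
\end{equation}
Suppose that \eqref{Eq:Omega} fails, and take $\ell:=\lfloor(\frac1{n+1}-2\eps)N\rfloor$. Then $D/\omega(x)\geq q^{m(\eps N-1)}$, which exceeds $C_0N^3$ for large $N$. Lemma~\ref{Lem:Auxiliary} provides $G$, and with it the integer $T\geq N$ and the non-zero form $\Gamma_0$.

Since $\overline{\mathbb{F}}_q$ is infinite, some $\overline{\mathbb{F}}_q$-linear combination $(Q,P)$ of the basis in Proposition~\ref{Prop:Approx} satisfies
\[
\Xi:=\Gamma_0(Q,P)\neq0.
\]
This combination still satisfies \eqref{Eq:Approx}. We estimate $\Xi$ at three kinds of places.
\begin{enumerate}
\item If $w$ is finite, Lemma~\ref{Lem:Coefficients} gives
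\[
\log|\Xi|_w\leq T(Cb_w+\kappa_w).
\]
\item If $w\mid\infty$ and $\lambda_w(x_N)\leq1$, Proposition~\ref{Prop:Local} gives
\[
\log|\Xi|_w\leq T\Big(\ell-\frac N{n+1}+C+\kappa_w\Big).
\]
\item If $w\mid\infty$ and $\lambda_w(x_N)>1$, we use $\log^+|\psi|_w\leq Cb_w$. It shows that $\log|Q|_w$ and $\log|P|_w$ are at most $N+Cb_w+\kappa_w$. Then Lemma~\ref{Lem:Coefficients} gives
\[
\log|\Xi|_w\leq T(2N+Cb_w+\kappa_w).
\]
\end{enumerate}
The infinite places have total weight $1$, and by \eqref{Eq:Small} those of the third kind have total weight at most $1/N$. The product formula and \eqref{Eq:b} now yield
\[
0=\frac1T\sum_w\nu_w\log|\Xi|_w\leq\ell-\frac N{n+1}+\eps N+C\leq-\eps N+C.
\]
This is false for large $N$, so \eqref{Eq:Omega} is proved.

If $\hh(x)>N_0^{-1}q^{-mN_0}$, the theorem holds for $x$ with a suitable constant. Otherwise \eqref{Eq:Small} holds for $N=N_0$, and by \eqref{Eq:Omega} there is a largest $N\geq N_0$ for which it holds. Then, with $c>0$ independent of $x$,
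\[
\hh(x)>\frac{q^{-m(N+1)}}{N+1}\geq c\,q^{-(1+\eps)mN}\geq c\,\omega(x)^{-(1+\eps)/(\frac1{n+1}-3\eps)}.
\]
The last exponent tends to $-(n+1)$ as $\eps\to0$, which completes the proof.
\end{proof}

\section{Applications and examples}

\subsection{Bounds in terms of the degree}

\begin{proof}[Proof of Corollary~\ref{Cor:Degree}]
Let $d=[K(x):K]$ and $\delta=\lfloor nd^{1/n}\rfloor$. The polynomials of degree at most $\delta$ form a $K$-space of dimension $\binom{\delta+n}{n}\geq(1+\delta/n)^n>d$. So a non-zero one vanishes at $x$, and $\omega(x)\leq nd^{1/n}$. The first assertion now follows from Theorem~\ref{Thm:Main}.

If $x$ is not torsion, the Zariski closure of $\{\phi_a(x)\}$ is an algebraic subgroup of positive dimension, and its identity component is stable under all $\phi_a$. When $E$ is simple this component is $E$, so $x$ is non-degenerate.
\end{proof}

\begin{remark}
For simple $E$, Theorem~\ref{Thm:Main} also gives a gap on subvarieties. On a hypersurface of degree $\delta$ over $K$, every algebraic point is either torsion or has height at least $c\,\delta^{-n-1-\eps}$, however large its degree is.
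\end{remark}

\begin{example}
Let $\phi_t=\theta I_n+A\tau+\tau^2$, where $A\in\Mat_n(k)$ is any matrix with $|A|_\infty\leq1$. As for an abelian variety, the rank is twice the dimension. If $u^{q^2-1}=\theta$, then
\[
u^{-1}\phi_tu=\theta(1+A^*\tau+\tau^2)\qquad\text{with}\quad|A^*|_\infty<1.
\]
In these coordinates every $y\in\Ci^n$ has a preimage of norm at most $|y|/q$. This follows by successive approximation if $|y|<q$, and it holds for every preimage if $|y|\geq q$. The image of the exponential contains a neighbourhood of $0$ and is stable under $\phi_t$, so $E$ is uniformizable. Corollary~\ref{Cor:Degree} therefore applies. For $n=10$ it gives the exponent $1.1+\eps$ for non-degenerate points, where the exponent in Theorem~\ref{Thm:Masser} is $21$.
\end{example}

\subsection{Independent points on Drinfeld modules}

\begin{proof}[Proof of Theorem~\ref{Thm:Drinfeld}]
After an isomorphism over $\ok$ we may assume that $\phi_t=\theta+a_1\tau+\cdots+a_{m-1}\tau^{m-1}+\tau^m$ and that $K=\Fq(\theta,a_1,\dots,a_{m-1})$. This changes the degrees of points by a bounded factor. The derivation $d/d\theta_0$ is non-zero on $K$, so one of $\theta',a_1',\dots,a_{m-1}'$ is non-zero. Hence $E^n$ satisfies \eqref{Eq:Hyp}, and the bounds of Theorem~\ref{Thm:Main} and Corollary~\ref{Cor:Degree} hold for it.

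We check that $x=(x_1,\dots,x_n)$ is non-degenerate by a standard argument (cf.\ \cite{Yu97}). Let $H$ be the identity component of the Zariski closure of the submodule generated by $x$. It contains $\phi_a(x)$ for some $a\neq0$. Suppose that $H\neq E^n$, and choose a maximal proper connected sub-$t$-module $H'\supset H$. Some factor $E$ of $E^n$ is not contained in $H'$, and by maximality it surjects onto $E^n/H'$. So $E^n/H'$ is a Drinfeld module isogenous to $E$. Composing with an isogeny to $E$, we get a non-zero morphism $E^n\to E$ which kills $\phi_a(x)$. This contradicts the independence of the $x_i$.

Since $\hh(x)\leq\sum_i\hh(x_i)$, the first inequality follows. For the second, number the points by increasing height. The first inequality, applied to $x_1,\dots,x_j$, gives $\hh(x_j)\geq c\,d^{-1-1/j-\eps/n}$. It remains to multiply these bounds for $1\leq j\leq n$.
\end{proof}

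Taking $n=\lfloor1/\delta\rfloor+1$ in Theorem~\ref{Thm:Drinfeld}, we see that possible counterexamples to Denis's conjecture by a power of the degree have bounded rank.

\begin{corollary}
Let $E$ be a Drinfeld module over a finite extension $K/k$, and let $\delta>0$. There is $c>0$ such that, for every finite extension $L/K$, the points $x\in E(L)$ with $\hh(x)<c\,[L:K]^{-1-\delta}$ generate an $\End_{\ok}(E)$-module of rank at most $1/\delta$.
\end{corollary}

\end{document}
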